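\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Hilbert series of T-spaces]{Rationality of the Hilbert series of
T-spaces in a free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The terms of the lower central series of the free algebra $A_n$ are
T-spaces, i.e., subspaces stable under all substitutions. We show that
the polynomial growth of their successive quotients, conjectured by
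Feigin and Shoikhet and proved by Dobrovolska and Etingof, is an instance
of a theorem about all T-spaces. Namely, let $S$ be any nonzero T-space
in $A_n$, in characteristic zero. If $S\subset[A_n,A_n]$, then
$[A_n,A_n]/S$ has a rational Hilbert series and polynomial growth.
Otherwise the same is true of $A_n/S$. This extends Belov's rationality
theorem from T-ideals to arbitrary T-spaces. It applies, for example, to
the derived series of $A_n$ and to the center of every relatively free
algebra, including the algebra of generic matrices. We also prove the
theorem for free superalgebras.
\end{abstract}

\section{Introduction}

Let $A_n$ be the free associative algebra over $\C$ on $x_1,\dots,x_n$.
We do not adjoin a unit, which has no effect on commutators. Put
$L_1=A_n$, $L_{m+1}=[A_n,L_m]$ and $B_m=L_m/L_{m+1}$. The space $B_1$ has
a basis of cyclic words and grows exponentially for $n\ge2$. Feigin and
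Shoikhet \cite{FS} found an action of the Lie algebra $W_n$ of polynomial
vector fields on $B_m$ for $m\ge 2$, and conjectured that these spaces
grow only polynomially. Dobrovolska and Etingof \cite{DE} proved that
$B_m$ is a $W_n$-module of finite length, so that it has polynomial
growth and a rational Hilbert series. Their bound on the composition
factors was sharpened in \cite{AJ,BJ}; see \cite{AE} for a survey.

One may ask which property of $L_m$ is responsible for this behavior.
The space $L_m$ is a \emph{T-space}: it is stable under all substitutions
$x_i\mapsto a_i\in A_n$. So are the terms of the derived series, the span
of the values of any polynomial, and the space of central polynomials of
any algebra. For such spaces the method of \cite{FS,DE} is in general
unavailable, since the derivations of $A_n$ need not act on the
quotients through vector fields on $\C^n$.

For T-spaces that are ideals (T-ideals), the Hilbert series is rational
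by a theorem of Belov \cite{Bel}. The form of the denominator was noted
by Berele \cite{Ber}, and the graded case is due to Aljadeff and
Kanel-Belov \cite{AB2}. For general T-spaces, Grishin \cite{Gr} and
Shchigolev \cite{Sh} proved finite generation, but this does not control
the Hilbert series. On the commutative side, Sam, Snowden and Tosteson
\cite{SST} and Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved
rationality for submodules of tensor products of tensor field modules. To
our knowledge, the noncommutative problem has been settled only for
T-ideals and for special families such as the $L_m$.

In this paper we solve it for all T-spaces. The cyclic words turn out to
be the only source of exponential growth or irrationality: every nonzero
T-space differs either from $A_n$ or from $[A_n,A_n]$ by a space of
polynomial growth with a rational Hilbert series.

Belov's method finds, inside a T-ideal, a module over a commutative ring
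of traces. A T-space may contain no such module. This is visible already
for the closed $2$-forms that occur in $B_2$: for $n\ge3$ they contain no
nonzero submodule over the ring of functions. We get around this in two
steps. First we show that the obstruction disappears if every polynomial
under consideration involves a \emph{marked} variable, of which only
boundedly many occurrences are allowed. Then we express the Hilbert series
of an arbitrary T-space as a finite alternating sum of Hilbert series with
marked variables. The first step builds on Kemer's theory \cite{K,KKR},
and uses the Artin--Rees lemma in a way similar to \cite{FKK}.

\begin{remark}
All our results hold over any field of characteristic zero. Indeed, a
T-space is defined over a countable subfield, which embeds in $\C$, and
extension of scalars preserves T-spaces and their Hilbert series.
\end{remark}

\section{Results}

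\subsection{T-spaces and their Hilbert series}
We need graded algebras even to prove the ungraded theorem. Let $G$ be a
finite abelian group, written additively, whose elements we call
\emph{colors}. Let $A$ be the free algebra on countably many variables of
each color, with its natural $G$-grading. For a finite set $X$ of
variables, let $A(X)$ be the subalgebra generated by $X$, and for
$S\subset A$ put $S(X)=S\cap A(X)$. If $G=0$ and $|X|=n$, then
$A(X)=A_n$. All substitutions, endomorphisms and derivations are required
to preserve colors.

A \emph{T-space} in $A$ or in $A(X)$ is a subspace stable under all
endomorphisms. A \emph{T-ideal} is a T-space that is an ideal. We use the
following standard facts freely. A T-space is graded by multidegree. A
T-space in $A$ is spanned by the values of its multilinear elements. A
T-space or T-ideal in $A(X)$ is the intersection with $A(X)$ of the one it
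generates in $A$.

The Hilbert series of a $\Z_{\ge0}^X$-graded space $M$ is
$\sum_\alpha\dim M[\alpha]\,t^\alpha$, where $t=(t_x)_{x\in X}$.
Following \cite{Ber}, we call a series \emph{nice} if it has the form
$$
\frac{P(t)}{(1-t^{\alpha_1})\cdots(1-t^{\alpha_k})},\qquad
P\in\Z[t],\quad 0\ne\alpha_j\in\Z_{\ge0}^X,
$$
and we call $M$ nice if its Hilbert series is. Nice series form a
$\Z[t]$-module. The coefficient, in a nice series, of a monomial in some
of the variables is a nice series in the other variables. If $M$ is nice,
then the dimension of its part $M[\ell]$ of total degree $\ell$ is a
quasi-polynomial in $\ell$ for large $\ell$. In particular, $M$ has
polynomial growth.

\subsection{The main result}
The following two theorems are proved in Section 3.

\begin{theorem}\label{main}
Let $S$ be a nonzero T-space in $A_n$. If $S\subset[A_n,A_n]$, then
$[A_n,A_n]/S$ is nice. Otherwise $A_n/S$ is nice.
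\end{theorem}

\begin{theorem}\label{graded}
Let $G$ be a finite abelian group. Let $S\subset A$ be a T-space
containing a T-ideal $\Gamma$ such that $A/\Gamma$ satisfies an ordinary
polynomial identity. Then $A(X)/S(X)$ is nice for every finite set $X$.
\end{theorem}

When $S$ is an ideal, Theorem \ref{graded} reduces to the results of
\cite{Bel,Ber,AB2}.

\begin{corollary}\label{quot}
Let $n\ge2$, and let $0\ne S'\subset S$ be T-spaces in $A_n$. If
$S'\subset[A_n,A_n]$ and $S\not\subset[A_n,A_n]$, then the Hilbert series
of $S/S'$ differs from that of $B_1$ by a nice series. In all other cases
$S/S'$ is nice.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $S$ and $S'$, and subtract.
\end{proof}

For $S=L_m$ and $S'=L_{m+1}$, $m\ge2$, we recover the polynomial growth
of $B_m$ and the rationality of its Hilbert series, though not the sharper
information on the poles given in \cite{DE}. The corollary applies equally
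to the quotients $A_n^{(m)}/A_n^{(m+1)}$, $m\ge1$, of the derived series.
It also applies to the quotient of $[A_n,A_n]$ by the span of the values
of any nonzero Lie polynomial without linear terms.

\begin{corollary}\label{center}
Let $F=A_n/\Gamma$, where $\Gamma$ is a nonzero T-ideal; for instance, $F$
may be the algebra of $n$ generic matrices of any size. Then the center of
$F$ and the space $F/[F,F]$ are nice. For any PI-algebra, the space of its
central polynomials in $n$ variables modulo its identities is nice.
\end{corollary}

\begin{proof}
The center of $F$ is stable under derivations, so its preimage in $A_n$ is
a T-space by Lemma \ref{der} below. The space $[A_n,A_n]+\Gamma$ is a
T-space, and so is the space of polynomials all of whose values on a given
algebra are central. In each case Theorem \ref{graded} applies.
\end{proof}

Now let $G=0$, and let $A_{m|n}$ be the free superalgebra on $m$ even and
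$n$ odd generators. For a T-space $S\subset A$, let $S_{m|n}$ be the span
of the values on $A_{m|n}$ of the multilinear elements of $S$, computed
with the sign rule. For the lower central series these spaces were studied
in \cite{BJ}.

\begin{corollary}\label{super}
Let $S\subset A$ be a nonzero T-space. If $S\subset[A,A]$, then
$[A,A]_{m|n}/S_{m|n}$ is nice. Otherwise $A_{m|n}/S_{m|n}$ is nice.
\end{corollary}

\begin{proof}
The space $S_{m|n}$ is obtained by tensoring the multilinear components of
$S$ with the tensor powers of $\C^{m|n}$ over the symmetric groups. Hence
$S\mapsto S_{m|n}$ preserves sums and intersections. By Lemma
\ref{dichotomy} below, it thus suffices to show that $A_{m|n}/S_{m|n}$ is
nice when $S$ contains a nonzero T-ideal $\Gamma$. Using countably many
generators of each parity, we obtain from $S$ and $\Gamma$ a T-space and a
T-ideal for the group $\Z/2$. The quotient by this T-ideal has an even part
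satisfying $\Gamma$, so it is a PI-algebra by \cite{BC}. Now apply Theorem
\ref{graded}.
\end{proof}

\begin{remark}
Stability under substitutions is essential: for a general graded quotient
$Q$ of $A_n$, even $B_2(Q)$ may have an irrational Hilbert series. Let $E$
be the space of symmetric $2\times2$ matrices, regarded as a square-zero
ideal in the ring $\C\oplus E$. For $2\times2$ matrices $\alpha,\beta$ put
$$
\pi(\alpha,\beta)=\alpha\epsilon\beta^T-\beta\epsilon\alpha^T\in E,\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Consider the free $(\C\oplus E)$-module with basis $x^\alpha$, where
$\alpha$ has entries in $\Z_{\ge0}$, and with the product
$x^\alpha x^\beta=(1+\frac12\pi(\alpha,\beta))x^{\alpha+\beta}$. Let $Q$
be the $\C$-subalgebra generated by the four elements $x^\beta$ with
$\beta$ a matrix unit. Then $L_3(Q)=0$, and $B_2(Q)[\alpha]$ is spanned by
the elements $\pi(\beta,\alpha)x^\alpha$, where $\beta$ is a matrix unit in
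the support of $\alpha$.

If all entries of $\alpha$ are positive, this space has dimension $3$ when
$\det\alpha\ne0$ and $2$ when $\det\alpha=0$. For other $\alpha$ its
dimension depends only on the support. Thus
$\dim B_2(Q)[\ell]=p(\ell)-r(\ell)$, where $p$ is a polynomial and
$r(\ell)$ counts the singular matrices with positive integer entries
adding up to $\ell$. Such a matrix is the product of a positive integer
column and a positive integer row, so $r(\ell)>0$ exactly when $\ell$ is
composite. By the Skolem--Mahler--Lech theorem, the Hilbert series of
$B_2(Q)$ is not rational.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{graded}}

\subsection{Graded identities}

\begin{lemma}\label{der}
A subspace $S\subset A(X)$ is a T-space if and only if it is stable under
all derivations of $A(X)$.
\end{lemma}

\begin{proof}
If $S$ is a T-space and $\partial$ is a derivation, apply the substitution
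$x\mapsto x+c\,\partial x$ and take the coefficient of $c$.

Conversely, let $S$ be stable under derivations. The Euler derivations
show that $S$ is graded by multidegree. The endomorphisms of
$A(X)/A(X)^N$ form an affine space, in which the automorphisms form a
dense open subset. So the automorphism group is connected, and its Lie
algebra consists of derivations, all of which lift to $A(X)$. Hence the
image of $S$ is stable under all automorphisms, and by density under all
endomorphisms. Since $S$ is graded and $N$ is arbitrary, $S$ is a T-space.
\end{proof}

For a $G$-graded algebra $D$, let $\Id(D)\subset A$ be the T-ideal of its
graded identities. We call a T-ideal \emph{admissible} if it contains
$\Id(D)$ for some finite dimensional graded $\C$-algebra $D$. We will use
the following two known results.

\smallskip
(F1) (\cite[Theorems 1.1 and 1.2]{AB1}, extending Kemer's theorems
\cite{K}.) Let $W$ be a finitely generated $G$-graded algebra satisfying
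an ordinary polynomial identity. Then $\Id(W)$ is finitely generated as a
T-ideal, and it is the ideal of identities of a graded algebra that is
finite dimensional over some extension of $\C$.

\smallskip
(F2) (\cite{BSZ}; see also \cite[Section 4]{AB1}.) Let $D$ be a finite
dimensional $G$-graded algebra over an algebraically closed field
$k\supset\C$. Its radical $J$ is graded, and $D=\bar D\oplus J$ for a
graded semisimple subalgebra $\bar D=D^1\times\dots\times D^r$. Each $D^i$
is the tensor product of a twisted group algebra
$\bigoplus_{\eta\in H}ku_\eta$ of a subgroup $H\subset G$ with a matrix
algebra. The element $u_\eta\otimes E_{ab}$ has color $\eta+g_b-g_a$, for
certain $g_a\in G$.

\smallskip
We call the elements $u_\eta\otimes E_{ab}$ the \emph{standard basis} of
$\bar D$, and the elements $1\otimes E_{aa}$ the \emph{standard
idempotents}. If $e,e'$ are standard idempotents, then $e\bar De'$ contains
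at most one standard basis element of each color. The twisting cocycles
can be chosen with values in roots of unity, so $\bar D$ is defined over
$\C$.

For a tuple of partitions $\lambda=(\lambda_g)_{g\in G}$, let
$\chi_\lambda(t)$ be the product over $g$ of the Schur polynomials of shape
$\lambda_g$ in the variables $t_x$, where $x\in X$ has color $g$. Define
$\chi_{\lambda/\nu}$ in the same way from skew Schur polynomials. The
\emph{height} of $\lambda$ is the largest number of rows of the
$\lambda_g$.

\begin{lemma}\label{schur}
Let $\Id(D)\subset S'\subset S$ be T-spaces, where $\dim_\C D=h<\infty$.
Then the Hilbert series of $S(X)/S'(X)$ is
$\sum_\lambda m_\lambda\chi_\lambda(t)$, where the $m_\lambda$ do not
depend on $X$, and $m_\lambda=0$ if $\lambda$ is empty or has height $>h$.
In particular, if $S\ne S'$ and $X$ contains at least $h$ variables of each
color, then $S(X)\ne S'(X)$.
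\end{lemma}

\begin{proof}
Let $V_g$ be the span of the variables of color $g$ in $X$. The space
$S(X)/S'(X)$ is a polynomial functor of $(V_g)$ without constant term.
Evaluation on $D$ exhibits it as a subquotient of
$D\otimes\mathrm{Sym}(\bigoplus_gD_g^*\otimes V_g)$. The bound on the
height follows from the Cauchy formula.
\end{proof}

\begin{lemma}\label{rep}
If $W$ is as in (F1), then $\Id(W)$ is admissible. Every admissible T-ideal
is equal to $\Id(D)$ for a finite dimensional graded $\C$-algebra $D$.
Admissible T-ideals satisfy the ascending chain condition.
\end{lemma}

\begin{proof}
By (F1), $\Id(W)=\Id(D')$ with $D'$ finite dimensional over a field
$k\supset\C$, which we may take to be algebraically closed. Let $D$ be the
$\C$-subalgebra generated by a graded $\C$-form of $\bar D'$ and a
homogeneous $k$-basis of the radical of $D'$. It is finite dimensional,
because the radical is nilpotent. It spans $D'$ over $k$, so
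$\Id(D)=\Id(W)$.

If $\Gamma$ is admissible, take $W=A(X)/\Gamma(X)$. The T-ideals
$\Gamma\subset\Id(W)$ have the same intersection with $A(X)$, so they
coincide for large $X$ by Lemma \ref{schur}. Thus $\Gamma$ has the required
form, and it is finitely generated by (F1). The chain condition follows,
since the union of a chain of admissible T-ideals is admissible.
\end{proof}

\subsection{Kemer polynomials}
Let $D=\bar D\oplus J$ be as in (F2), with $\bar D\ne0$. We say that $D$
has \emph{type} $(\mathbf d,s)$, where $\mathbf d=(d_g)_{g\in G}$, if
$\dim\bar D_g=d_g$ and $J^{s+1}=0$. For $a\in D$, let $\tau(a)$ be the
trace of left multiplication by $a$ on $D/J$. It vanishes on elements of
nonzero color.

A substitution is \emph{elementary} if each variable receives a homogeneous
element either of $J$ (a \emph{radical value}) or of one of the $D^i$ (a
\emph{semisimple value}). We call a multilinear polynomial \emph{tight} on
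$D$ if every elementary substitution on which it does not vanish has
exactly $s$ radical values, and at least one value in each $D^i$.

A \emph{Kemer polynomial} of type $(\mathbf d,s)$ is a multilinear
polynomial that is alternating in each of the following pairwise disjoint
sets of variables:
\begin{itemize}
\item for each $g\in G$, a \emph{small set} $Z_g$ of $d_g$ variables of
color $g$;
\item $s$ \emph{big sets}, each consisting of $d_g+1$ variables of one
color $g$, which may depend on the set.
\end{itemize}
The next lemma is well known. Part (b) is the trace identity of Razmyslov
and Zubrilin; see \cite{KKR}.

\begin{lemma}\label{kemer}
Let $D$ have type $(\mathbf d,s)$.

(a) Every multilinear element of the T-ideal generated by the Kemer
polynomials of type $(\mathbf d,s)$ is tight on $D$.

(b) If $f$ is a Kemer polynomial of this type and $a\in D$ has color $0$,
then on $D$
$$
\sum_{g\in G}\sum_{z\in Z_g}f|_{z\mapsto az}=\tau(a)f.
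$$
\end{lemma}

\begin{proof}
Consider an elementary substitution on which a Kemer polynomial $f$ does
not vanish. Each big set contains a radical value, by alternation. Since
$J^{s+1}=0$, there are no other radical values. So the values of $Z_g$ form
a basis of $\bar D_g$, and $f$ is tight. Under an elementary substitution,
a monomial takes a value in $J$ if one of its variables does. Otherwise its
value is zero unless all its variables go to the same $D^i$. Hence
tightness is preserved by substituting monomials and by multiplying by
monomials, which proves (a).

For (b), fix elementary values of the variables outside the small sets. By
the above, $f$ then depends only on the images in $D/J$ of the values of
the small sets. It is an alternating form of top degree on each $(D/J)_g$,
and a linear operator acts on such a form through its trace.
\end{proof}

Fix a subgroup $G_0\subset G$. We call a variable \emph{marked} if its
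color is not in $G_0$. Let $\m\subset A$ be the span of the monomials
containing a marked variable. This is a T-ideal, since a monomial whose
color is not in $G_0$ contains a marked variable.

The following lemma is a variant of Kemer's lemmas on the existence of
alternating non-identities. The point is that it uses only substitutions,
and never multiplies $f$ by anything.

\begin{lemma}\label{anchor}
Let $D$ have type $(\mathbf d,s)$, where $d_g=0$ for all $g\notin G_0$. Let
$f\in\m$ be multilinear and tight on $D$. Then every value of $f$ on $D$ is
a linear combination of values of Kemer polynomials of type $(\mathbf d,s)$
that lie in the T-space generated by $f$.
\end{lemma}

\begin{proof}
Adjoin a unit to $D$. Let $1_i$ be the unit of $D^i$, and put
$1_0=1-\sum_{i=1}^r1_i$. By multilinearity, it suffices to consider a
nonzero value $f(b_1,\dots,b_N)$ at an elementary substitution
$x_j\mapsto b_j$ in which each radical value lies in a space $eJe'$, where
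each of $e,e'$ is a standard idempotent or $1_0$. We call a radical value
$b_j\in eJe'$ of color $g$ an \emph{anchor} if $e\bar D_ge'=0$.

We claim that for each $i\in[1,r]$ there are an anchor $b_{j(i)}$ and a
standard idempotent $e_i\in D^i$ such that
\begin{equation}\label{adj}
e_ib_{j(i)}=b_{j(i)}\quad\text{or}\quad b_{j(i)}e_i=b_{j(i)}.
\end{equation}
Indeed, each $b_j$ lies in some $1_pD1_q$, and the product of the $b_j$ in
some order is nonzero. This product defines a walk on $\{0,\dots,r\}$, with
one step $p\to q$ for each $b_j$. By tightness, the walk visits $i$. If it
also visits another vertex, then some step joins $i$ to a different vertex,
and the corresponding $b_j$ is the required anchor. If the walk stays at
$i$, take the value of a marked variable. It is an anchor because
$\bar D_g=0$ for its color $g$.

For each standard basis element $w$ of $D^i$, say $w\in eD^ie'$ with $e,e'$
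standard, choose homogeneous elements $w'\in e_iD^ie$ and
$w''\in e'D^ie_i$ with $w'ww''=e_i$. For $c=0,\dots,s$, introduce new
variables $z'_{w,c},z_{w,c},z''_{w,c}$, and give them the colors and the
values of $w',w,w''$. Let
$$
U_i=\prod_{w}\prod_{c=0}^sz'_{w,c}\,z_{w,c}\,z''_{w,c},
$$
where $w$ runs over the standard basis of $D^i$, in any order. This
monomial has color $0$ and value $e_i$. For each $i$, multiply the variable
$x_{j(i)}$ inside $f$ by $U_i$, on the side prescribed by (\ref{adj}). (One
variable may be multiplied on both sides, for two different $i$.) The
resulting polynomial $f_1$ takes the value $f(b_1,\dots,b_N)$.

Let $Z_g$ consist of all $z_{w,0}$ of color $g$. Let $b_{j_1},\dots,b_{j_s}$
be the radical values. For $c\ge1$, let the $c$-th big set consist of
$x_{j_c}$ and all $z_{w,c}$ of the same color as $x_{j_c}$. Let $f_2$ be the
sum, with signs, of the polynomials obtained from $f_1$ by permuting the
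variables within these sets. Then $f_2$ is a Kemer polynomial in the T-space
generated by $f$. It remains to show that every nontrivial permutation
contributes zero to its value.

Consider a permutation with a nonzero contribution. If $w\in eD^ie'$, then
the value placed in the position of $z_{w,c}$ must lie in $eDe'$, because of
the neighboring factors $w'$ and $w''$. This value has the color of $w$, so
it cannot be an anchor. Thus all anchors stay in place.

Suppose that another radical value $b_{j_c}$ is moved. Then it is replaced
by a semisimple value, and it ends up inside some $U_i$. The $j(i)$-th
argument of $f$ was radical already. So $f$ is evaluated at an elementary
substitution with fewer than $s$ radical values, and it vanishes by
tightness.

Hence the permutation only rearranges standard basis elements, preserving
their colors and the spaces $e\bar De'$ containing them. Such a permutation
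is trivial.
\end{proof}

\subsection{The ring of traces}\label{traces}
In this subsection $D$ is a graded $\C$-algebra of type $(\mathbf d,s)$,
$\Gamma=\Id(D)$, and $X$ contains at least $\dim D$ variables of each
color. Let $\OO$ be the ring of polynomial functions on the space of
substitutions $X\to D$. It is graded by $\Z_{\ge0}^X$. Sending $x\in X$ to
the corresponding generic element $\xi_x\in D\otimes\OO$, we obtain an
embedding
$$
F:=A(X)/\Gamma(X)\subset D\otimes\OO.
$$
Extend $\tau$ by $\OO$-linearity. Let $C\subset\OO$ be the unital
subalgebra generated by $\tau(F)$, and put $R=CF$.

For a T-space $M\subset A$, let $M_F$ be the image of $M(X)$ in $F$. Let
$M^\sharp$ be the T-space generated by the Kemer polynomials of type
$(\mathbf d,s)$ that lie in $M$. Let $K$ be the T-ideal generated by
$\Gamma$ and all Kemer polynomials of this type.

\begin{lemma}\label{finite}
(a) The algebra $C$ is finitely generated, and $R$ is a finitely generated
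$C$-module. Hence every multigraded $C$-submodule of $R$ is nice.

(b) The spaces $K_F$ and $M^\sharp_F$ are $C$-submodules of $R$.

(c) Every derivation of $A(X)$ acts on $C$ and $R$ by derivations,
compatibly with the $C$-module structure on $R$ and with its action on $F$.
\end{lemma}

\begin{proof}
(a) The algebra $C$ is generated by the traces of words in finitely many
matrices over $\OO$, so it is finitely generated by \cite{P}. For $a\in F$,
let $P_a$ be the characteristic polynomial of left multiplication by $a$ on
$(D/J)\otimes\OO$. Its coefficients lie in $C$, by Newton's formulas. We
have $aP_a(a)\in J\otimes\OO$, so $(aP_a(a))^{s+1}=0$. Thus $R$ is a
finitely generated PI-algebra over $C$ in which all words in the generators
are integral. By Shirshov's theorem (see \cite{KKR}), such an algebra is a
finitely generated $C$-module. The last statement is the Hilbert--Serre
theorem.

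(b) By Lemma \ref{kemer}(b), the span of the values on $F$ of a Kemer
polynomial is stable under multiplication by $\tau(F)$. The space
$M_F^\sharp$ is a sum of such spans, and $K_F$ is the ideal of $F$ generated
by such spans.

(c) Given a derivation $\partial$ of $A(X)$, define a derivation of $\OO$
by requiring that $(1\otimes\partial)\xi_x$ be the image of $\partial x$ in
$F$. Then $1\otimes\partial$ extends the action of $\partial$ on $F$ and
commutes with $\tau$. So it preserves $C$ and $R$.
\end{proof}

\begin{lemma}\label{torsion}
Suppose that $d_g=0$ for all $g\notin G_0$, and let $M\subset K\cap\m$ be a
T-space. Then the $C$-module $CM_F/M_F^\sharp$ has a nonzero annihilator.
\end{lemma}

\begin{proof}
Let $\KK\subset\mathbb L$ be the fraction fields of $C\subset\OO$. Put
$\DD=\KK F\subset D\otimes\mathbb L$. This is a graded $\KK$-algebra
satisfying $\Gamma$, and it is finite dimensional by Lemma \ref{finite}(a).
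The graded ideal $\mathcal N=\DD\cap(J\otimes\mathbb L)$ satisfies
$\mathcal N^{s+1}=0$, and $\DD/\mathcal N$ embeds in
$(D/J)\otimes\mathbb L$.

By our assumption on $X$, the generic elements span $D\otimes\mathbb L$ over
$\mathbb L$. So we can choose homogeneous elements
$v_1,v_2,\ldots\in\DD/\mathcal N$ forming an $\mathbb L$-basis of
$(D/J)\otimes\mathbb L$. The bilinear form $\tau(vv')$ is nondegenerate on
this semisimple algebra, and its values on $\DD/\mathcal N$ lie in $\KK$. By
Cramer's rule, the coordinates of every element of $\DD/\mathcal N$ in the
basis $(v_j)$ lie in $\KK$. Thus
$$
(\DD/\mathcal N)\otimes_\KK\mathbb L\cong(D/J)\otimes\mathbb L.
$$
It follows that $\DD'=\DD\otimes_\KK k$, where $k$ is an algebraic closure
of $\KK$, has radical $\mathcal N\otimes_\KK k$ and type $(\mathbf d,s)$.

Since $M\subset K$ and $\DD'$ satisfies $\Gamma$, all multilinear elements
of $M$ are tight on $\DD'$ by Lemma \ref{kemer}(a). By Lemma \ref{anchor},
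the values on $\DD'$ of the multilinear elements of $M$ and of $M^\sharp$
have the same span. By multilinearity, these spans are
$\KK M_F\otimes_\KK k$ and $\KK M_F^\sharp\otimes_\KK k$. Hence
$\KK M_F=\KK M_F^\sharp$. So $CM_F/M_F^\sharp$ is a finitely generated
torsion module over the domain $C$, and the lemma follows.
\end{proof}

\subsection{T-spaces with marked variables}

\begin{proposition}\label{marked}
Let $\Gamma$ be an admissible T-ideal containing a power of $\m$, and let
$M\subset\m$ be a T-space. Then the image of $M(X)$ in $A(X)/\Gamma(X)$ is
nice for every finite set $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{rep} and Noetherian induction, we may assume that the
statement holds, for all $M$ and $X$, for every T-ideal strictly containing
$\Gamma$. If $\Gamma'$ is such a T-ideal, we have an exact sequence
$$
0\to\frac{M\cap\Gamma'}{M\cap\Gamma}\to\frac{M}{M\cap\Gamma}\to
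\frac{M}{M\cap\Gamma'}\to0.
$$
Therefore
\begin{equation}\label{red}
\text{we may replace $M$ by $M\cap\Gamma'$ whenever }\Gamma'\supsetneq\Gamma.
\end{equation}

Write $\Gamma=\Id(D)$, where $D$ is a finite dimensional graded $\C$-algebra
with $J^{s+1}=0$, and the pair $(\dim\bar D,s)$ is lexicographically
minimal. If $\bar D=0$, then $A(X)/\Gamma(X)$ is finite dimensional and we
are done. So assume that $D$ has type $(\mathbf d,s)$ with $\mathbf d\ne0$.
Since $\Gamma$ contains a power of $\m$, the elements of $D$ with colors
outside $G_0$ generate a nilpotent ideal. Hence $d_g=0$ for $g\notin G_0$.

\smallskip
\emph{Step 1: reduction to tight polynomials.} Here we use two standard
constructions from Kemer's theory. For each $i$, let $D_{(i)}$ be the
subalgebra $\bigoplus_{j\ne i}D^j\oplus J$. By minimality,
$\Id(D_{(i)})\supsetneq\Gamma$. Multilinear elements of $\Id(D_{(i)})$
vanish on all elementary substitutions having no value in $D^i$.

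If $s\ge1$, let $\Pi$ be the free product of $\bar D$ with the free algebra
on variables $y_l$ corresponding to a homogeneous basis of $J$. There is an
obvious homomorphism $\Pi\to D$. Let $\mathfrak y\subset\Pi$ be the ideal
generated by the $y_l$, and let $\Gamma_\Pi$ be the ideal of values of
$\Gamma$ on $\Pi$. The algebra $D'=\Pi/(\mathfrak y^s+\Gamma_\Pi)$ is finite
dimensional, satisfies $\Gamma$, and has type $(\mathbf d,s-1)$. By
minimality, $\Id(D')\supsetneq\Gamma$.

Let $f\in\Id(D')$ be multilinear. Consider an elementary substitution in $D$
with fewer than $s$ radical values, which we may assume to be basis elements
of $J$. Lift it to $\Pi$. The value of $f$ on the lift lies in
$\mathfrak y^s+\Gamma_\Pi$, and it is homogeneous of degree $<s$ in the
$y_l$. As $\Gamma_\Pi$ is graded by this degree, the value lies in
$\Gamma_\Pi$. So it maps to zero in $D$.

Applying (\ref{red}) to these finitely many T-ideals, we may assume that all
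multilinear elements of $M$ are tight on $D$.

\smallskip
\emph{Step 2: reduction to $M\subset K$.} If $M\subset\Gamma$, there is
nothing to prove. Otherwise some multilinear element of $M$ has a nonzero
value on $D$. By Lemma \ref{anchor}, some Kemer polynomial of type
$(\mathbf d,s)$ lies outside $\Gamma$. Thus the T-ideal $K$ of Subsection
\ref{traces} strictly contains $\Gamma$, and by (\ref{red}) we may assume
that $M\subset K$.

\smallskip
\emph{Step 3: passage to a $C$-module.} We may enlarge $X$, since a nice
series stays nice when some variables are set to zero. So we may use the
notation of Subsection \ref{traces}, and we have to show that $M_F$ is nice.

Let $\fa\subset C$ be the annihilator of $CM_F/M^\sharp_F$. It is nonzero by
Lemma \ref{torsion}. By the Artin--Rees lemma, for some $q\ge1$ we have
\begin{equation}\label{AR}
\fa^qR\cap CM_F\subset\fa\, CM_F\subset M_F^\sharp.
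\end{equation}
Put $I=\fa^qK_F$. By Lemma \ref{finite}(b), $I$ is contained in $F$, and it
is both an ideal of $F$ and a $C$-module. It is nonzero, since $K_F\ne0$ by
Lemma \ref{schur} and $R$ is torsion-free over $C$.

By Lemmas \ref{der} and \ref{finite}(c), every derivation $\partial$ of
$A(X)$ preserves $CM_F$, $M_F^\sharp$ and $K_F$. It also preserves $\fa$,
since for $c\in\fa$ and $v\in CM_F$
$$
(\partial c)v=\partial(cv)-c\,\partial v\in M_F^\sharp.
$$
Hence it preserves $I$. By Lemma \ref{der}, the preimage of $I$ in $A(X)$ is
a T-ideal. It is therefore equal to $\Gamma'(X)$, where
$\Gamma'=\Id(F/I)\supsetneq\Gamma$. By the induction assumption,
$M_F/(M_F\cap I)$ is nice.

Finally, (\ref{AR}) gives $M_F\cap I=M_F^\sharp\cap I$. This is a
multigraded $C$-submodule of $R$, so it is nice by Lemma \ref{finite}(a).
Hence $M_F$ is nice.
\end{proof}

\subsection{Proof of Theorem \ref{graded}}
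Fix $X$. The T-ideal $\Gamma^*=\Id(A(X)/\Gamma(X))$ is admissible by Lemma
\ref{rep}, and $\Gamma^*(X)=\Gamma(X)$. Replacing $\Gamma$ by $\Gamma^*$ and
$S$ by $S+\Gamma^*$ does not change $S(X)$. So we may assume that
$\Gamma=\Id(D)$ with $\dim D=h<\infty$. It suffices to prove that
$S(X)/\Gamma(X)$ is nice for every T-space $S\supset\Gamma$, since we can
apply this also to $A$ and subtract.

Let $Y$ be a set of $h$ variables of each color, disjoint from $X$. Let
$H(t,u)$ be the Hilbert series of $S(X\cup Y)/\Gamma(X\cup Y)$, where
$u=(u_y)_{y\in Y}$. We first show that
\begin{equation}\label{coef}
\text{the coefficient of $u^\beta$ in $H(t,u)$ is nice for every }\beta\ne0.
\end{equation}
Refine the coloring of the variables to a coloring by $G\times\Z/2$, with
infinitely many variables of each new color. Do this so that the second
coordinate is $0$ on $X$ and $1$ on $Y$, and mark the variables whose second
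coordinate is $1$. There are now fewer substitutions, so $S$ is still a
T-space and $\Gamma$ is still a T-ideal. Moreover, $\Gamma$ is still
admissible, being the ideal of identities of $D\otimes\C[\Z/2]$. Apply
Proposition \ref{marked} to the T-ideal $\Gamma+\m^{|\beta|+1}$, the T-space
$S\cap\m$ and the set $X\cup Y$. It shows that the part of $H(t,u)$ having
degrees $1,\dots,|\beta|$ in $u$ is nice. This proves (\ref{coef}).

By Lemma \ref{schur},
$$
H(t,u)=\sum_\lambda m_\lambda\chi_\lambda(t,u)
=\sum_\nu H_\nu(t)\chi_\nu(u),\qquad
H_\nu(t)=\sum_\lambda m_\lambda\chi_{\lambda/\nu}(t).
$$
Here $H_\nu=0$ if $\nu$ has height $>h$, and $H_\emptyset$ is the series we
are interested in. For $\nu$ of height $\le h$, the Weyl character formula
expresses $H_\nu$ as a finite integer combination of the coefficients of
$u^\beta$ in $H(t,u)$ with $|\beta|=|\nu|$. By (\ref{coef}), $H_\nu$ is nice
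for every $\nu\ne\emptyset$.

Let $\nu'$ be the tuple of transposed partitions. The antipode identity for
symmetric functions \cite[I.5]{M}, applied in each color, gives
$$
\sum_\nu(-1)^{|\nu|}\chi_{\nu'}(t)\chi_{\lambda/\nu}(t)=0
\qquad(\lambda\ne\emptyset).
$$
Multiplying by $m_\lambda$ and summing over $\lambda$, we obtain
$$
H_\emptyset(t)=\sum_{\nu\ne\emptyset}(-1)^{|\nu|+1}\chi_{\nu'}(t)H_\nu(t).
$$
This sum is finite. Indeed, $H_\nu=0$ unless every $\nu_g$ has at most $h$
rows, and $\chi_{\nu'}(t)=0$ unless every $\nu_g$ has at most $|X|$ columns.
Each term is nice, so $H_\emptyset$ is nice. \qed

\subsection{Proof of Theorem \ref{main}}
From now on $G=0$. The next lemma combines an argument of Herstein on Lie
ideals \cite{H} with an elementary case of the behavior of cyclic homology
under nilpotent extensions (cf.\ \cite{Q}).

\begin{lemma}\label{dichotomy}
Let $S\subset A$ be a nonzero T-space.

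(a) If $S\not\subset[A,A]$, then $S$ contains a nonzero T-ideal.

(b) If $S\subset[A,A]$, then $\Gamma\cap[A,A]\subset S$ for some nonzero
T-ideal $\Gamma$. Consequently, $[A,A]/S\cong([A,A]+\Gamma)/(S+\Gamma)$.
\end{lemma}

\begin{proof}
The space $S$ is stable under inner derivations, so $[A,S]\subset S$. Let
$U=\{a\in A:[a,A]\subset S\}$. Then $S\subset U$, and $U$ is a subalgebra,
since $[ab,c]=[a,bc]+[b,ca]$. For $a,b\in S$ and $c\in A$ we have
$$
[a,b]c=[a,bc]-b[a,c]\in U.
$$
As $[A,U]\subset S\subset U$, it follows that $U$ contains the ideal $I$
generated by $[S,S]$. This is a T-ideal. It is nonzero, since two copies of
a nonzero polynomial in disjoint sets of variables do not commute. By
construction, $[A,I]\subset S$.

(a) Choose a multilinear $f(x_1,\dots,x_N)\in S\setminus[A,A]$. If $N=1$,
then $S=A$. Otherwise, rotating monomials, we can write $f$ as
$x_1f_0(x_2,\dots,x_N)$ plus a combination of commutators $[a,x_1b]$, where
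$f_0\ne0$ and the words $b$ may be empty. Substitute an element of $I$ for
$x_1$, and arbitrary elements for the other variables. Since
$[A,I]\subset S$, we see that $S$ contains the product of $I$ with any value
of $f_0$. Using $[A,I]\subset S$ once more, we see that $S$ contains the
product of $I$ with the T-ideal generated by $f_0$. This product is a
nonzero T-ideal.

(b) Let $\rho$ be the linear map sending a word of length $N$ to the sum of
its $N$ cyclic rotations. It vanishes on $[A,A]$. Let $a,b\in I$ be
homogeneous, with $\deg a+\deg b=N$. A rotation of $ab$ leaves one of the
two factors uncut, so it is congruent to $ab$ modulo $[A,I]$. Hence
$\rho(f)\equiv Nf$ modulo $[A,I]$ for every $f\in I^2$ of degree $N$. If
also $f\in[A,A]$, then $\rho(f)=0$, and so $f\in[A,I]\subset S$. Thus we can
take $\Gamma=I^2$.
\end{proof}

Now let $S\ne0$ be a T-space in $A_n$, and let $\widetilde S$ be the T-space
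it generates in $A$. Then $\widetilde S\cap A_n=S$, and
$\widetilde S\subset[A,A]$ if and only if $S\subset[A_n,A_n]$.

If $S\not\subset[A_n,A_n]$, then $\widetilde S$ contains a nonzero T-ideal
by Lemma \ref{dichotomy}(a). So $A_n/S$ is nice by Theorem \ref{graded}.

If $S\subset[A_n,A_n]$, then by Lemma \ref{dichotomy}(b) the Hilbert series
of $[A_n,A_n]/S$ is the difference of the Hilbert series of
$A_n/((\widetilde S+\Gamma)\cap A_n)$ and $A_n/(([A,A]+\Gamma)\cap A_n)$.
Both are nice by Theorem \ref{graded}. This proves Theorem \ref{main}. \qed

\end{document}
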